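# Standing and traveling waves at a randomly modulated Hopf bifurcation: the global stability diagram

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the long time behavior of the normal form of a Hopf bifurcation with O(2) symmetry when the resonant modulation has a random component. For white noise of any intensity, the signs of two exponents decide whether almost every trajectory decays, becomes a standing wave, or settles into one of exactly two traveling wave states. Standing waves attract globally from the primary onset $a_R=-\gamma$, where $\gamma$ is the linear Lyapunov exponent, up to a positive value of the control parameter $a_R$. The transition to traveling waves is sharp. It lies exactly at $a_R=2\gamma c_R/g_R$, where $c_R$ and $g_R$ are the saturation coefficients, if the modulation has a completely random phase or if the nonlinear frequency shift vanishes. In the latter case the result holds for every stationary ergodic modulation. For weak noise of intensity $\kappa$ and a frequency shift of the same sign as the detuning, traveling waves are delayed by an amount proportional to $\kappa$ below the Takens-Bogdanov point, and to $\kappa^{1/2}$ at that point. Both coefficients are obtained.

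## I. INTRODUCTION

A modulation at about twice the Hopf frequency couples the left and right traveling waves that emerge at an oscillatory instability. Riecke, Crawford and Knobloch [1] showed that the primary bifurcation is to standing waves (SW) if the modulation amplitude $b$ exceeds the detuning $a_i$, and to traveling waves (TW) otherwise. The two lines of onset meet at a Takens-Bogdanov (TB) point, which was observed in electro-hydrodynamic convection by Rehberg *et al.* [2]. We derive in this paper the stability diagram that replaces theirs when the modulation is random.

The problem was posed by Drolet and Viñals [3], motivated by residual accelerations in microgravity. They added white noise of intensity $\kappa$ to $b$, and concluded that the trivial state then always gives way to SW, at a negative value of the control parameter $a_R$. They obtained approximate thresholds for $b>a_i$ and for small $b$, and relied on simulations near the TB point. The onset of TW was located only numerically, and was described as gradual.

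Several related problems are now well understood. The linearized equations coincide with the Dirac equation with a random mass. Its Lyapunov exponent $\gamma$ was calculated by Bouchaud *et al.* [4] (see also [5]), and more general white noises were solved by Comtet *et al.* [6]. Baxendale [7] and Mallick and Marcq [8] showed that such an exponent locates the primary bifurcation of a single nonlinear oscillator. The loss of stability of an invariant subspace is known as a blowout bifurcation [9]. General criteria for it in Markov processes have been given by Benaïm [10], Hening and Nguyen [11], and Földes and Stacy [12], and Coti Zelati and Hairer [13] established such a transition in the Lorenz system. These criteria leave the relevant exponent to be calculated in each case. For counter-propagating waves, Faure-Beaulieu and Noiray [14] found from the equilibria of averaged equations that a random background force favors standing modes. That force is additive, and does not leave the SW subspace invariant. We know of no analytic determination of the onset of TW under random parametric forcing.

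Our purpose is to supply one, and to make the whole diagram global in the initial conditions. There are three results.

1. For white noise, the fate of almost every trajectory is fixed by the signs of $a_R+\gamma$ and of a second exponent $\Lambda$. This proves the main conclusion of Ref. [3] for all modulation amplitudes and noise intensities, extends it to a fluctuating phase, and shows that the transition to TW is sharp.
2. For weak noise, the onset of TW is obtained explicitly in the region $b\le a_i$, where the noise changes the diagram qualitatively. This assumes that the nonlinear frequency shift has the sign of the detuning, as in Ref. [3].
3. If the nonlinear frequency shift vanishes, the SW occupy exactly the interval $-\gamma<a_R<2\gamma c_R/g_R$. This holds for any stationary ergodic modulation, whether colored, non-gaussian or quasiperiodic.

Section II introduces the equations and reviews the linear problem. Sections III, IV and V contain the three results in this order. Three technical steps are proved in the Appendix.

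## II. HOPF BIFURCATION UNDER RESONANT MODULATION

The amplitudes of the two waves obey the cubic normal form [1,3]

$$
\begin{aligned}
\partial_t\eta&=(a+\xi_0)\eta+\beta\zeta+c\eta(|\eta|^2+|\zeta|^2)+g\eta|\zeta|^2,\\
\partial_t\zeta&=(a^*+\xi_0)\zeta+\beta^*\eta+c^*\zeta(|\eta|^2+|\zeta|^2)+g^*\zeta|\eta|^2 .
\end{aligned}\tag{1}
$$

Here $\beta(t)$ is the modulation, $\xi_0(t)$ is a real fluctuation of the control parameter, and subscripts $R$ and $i$ denote real and imaginary parts. We assume throughout that

$$
C\equiv-c_R>0,\qquad G\equiv-g_R>0,
$$

so that the unmodulated system bifurcates to stable TW. We write $\nu=2C+G$, and $n_i=2c_i+g_i$ for the nonlinear frequency shift. The detuning is assumed nonzero. Since complex conjugation reverses both $a_i$ and $n_i$, we take $a_i>0$.

Introduce the usual Stokes variables

$$
S=|\eta|^2+|\zeta|^2,\qquad D=|\eta|^2-|\zeta|^2,\qquad W=U+iV=2\eta\zeta^*,
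$$

which satisfy $S^2=D^2+|W|^2$. Equation (1) gives

$$
\partial_tS=2(a_R+\xi_0-CS)S-G|W|^2+2\,\mathrm{Re}(\beta^*W),\tag{2}
$$

$$
\partial_tD=2(a_R+\xi_0-CS)D,\tag{3}
$$

$$
\partial_tW=[2(a_R+\xi_0)-\nu S+i(2a_i+n_iS)]W+2\beta S.\tag{4}
$$

As in Refs. [1,3], a SW has $D=0$ and $S>0$, while a TW has $D\ne0$. The modulation does not appear in Eq. (3), and the sign of $D$ is conserved in every realization.

Let $M(t)\in SU(1,1)$ be the propagator of

$$
\partial_t\begin{pmatrix}\eta\\ \zeta\end{pmatrix}=\begin{pmatrix}ia_i&\beta\\ \beta^*&-ia_i\end{pmatrix}\begin{pmatrix}\eta\\ \zeta\end{pmatrix},\tag{5}
$$

and let $\gamma=\lim t^{-1}\ln\|M(t)\|\ge0$ be its Lyapunov exponent.

In Sections III and IV we take $\beta=b+\xi+i\xi'$ with $b\ge0$. The noises $\xi,\xi',\xi_0$ are independent, gaussian and white, and are interpreted in the Stratonovich sense. Their intensities are $\kappa>0$, $\kappa'\ge0$ and $\kappa_0\ge0$, with the convention $\langle\xi(t)\xi(t')\rangle=2\kappa\delta(t-t')$.

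The support of the law of $M(1)$ then generates a closed group that contains boosts in an interval of directions, and hence all of $SU(1,1)\simeq SL(2,\mathbb R)$. Under this condition, Furstenberg's theorem [15] states that $\gamma>0$, and that each fixed nonzero initial vector grows at the rate $\gamma$ with probability one.

For $\kappa'=0$, Eq. (5) is the Dirac equation at energy $a_i$ with mass $b+\xi$. The result of Ref. [4], which is the real part of Eq. (1.5) of Ref. [5], reads

$$
\gamma=-\frac{a_i}{2}\,\frac{d}{dx}\ln\left[J_p^2(x)+Y_p^2(x)\right]_{x=a_i/2\kappa},\qquad p=\frac b{2\kappa},\tag{6}
$$

where $J_p$ and $Y_p$ are Bessel functions. For weak noise, $\gamma\simeq\kappa a_i^2/(a_i^2-b^2)$ if $b<a_i$, and $\gamma\simeq(3\kappa a_i^2/2)^{1/3}\Gamma(2/3)/\Gamma(1/3)$ if $b=a_i$.

## III. WHITE NOISE MODULATION

We describe the system by $S\ge0$ and the unit vector $(u,v,d)=(U,V,D)/S$. The equations extend smoothly to the boundary $S=0$, where the unit vector moves according to Eq. (5). If $L$ denotes the generator of the process,

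$$
L\ln S=2(a_R+Q)-\nu S+GSd^2,\qquad L\ln|D|=2(a_R-CS),\tag{7}
$$

with

$$
Q=bu+2\kappa(1-u^2)+2\kappa'(1-v^2).\tag{8}
$$

Both logarithms have bounded noise coefficients. By Furstenberg's theorem, $\langle Q\rangle=\gamma$ in every stationary distribution carried by $S=0$.

We need three standard facts [10,12]. Below, $K$ denotes a constant that may change from line to line.

First, $LS^k\le KS^k-2kCS^{k+1}$ for each $k\ge1$. Solutions therefore exist for all time, and every moment of $S(t)$ is bounded for $t\ge1$, uniformly in the initial state.

Second, these bounds imply that the time averaged distributions of a trajectory are tight with probability one. Their limit points are stationary, and the averages of continuous functions bounded by $K(1+S)$ pass to the limit. We call these limit points *limit distributions*. The Borel-Cantelli lemma gives $\limsup t^{-1}\ln S\le0$ along integer times. Since $|D|\le S$, every limit distribution satisfies

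$$
\langle L\ln S\rangle\le0\quad\text{if }S(0)>0,\qquad \langle L\ln|D|\rangle\le0\quad\text{if }D(0)\ne0.\tag{9}
$$

Third, $\langle L\phi\rangle=0$ in a stationary state if $\phi$ is smooth on an invariant set carrying that state, and its drift and noise coefficients grow at most polynomially in $S$. Indeed, $[\phi(t)-\phi(0)]/t$ then tends to zero in probability. The use of Eq. (9) below follows Benaïm [10].

### A. Bifurcation to standing waves

Suppose first that $a_R<-\gamma$. The drift of $\ln S$ is bounded above, and has the negative average $2(a_R+\gamma)$ in every stationary distribution on $S=0$. Small values of $S$ can be reached from anywhere, since $S$ decays when $\beta=\xi_0=0$. Appendix A, applied to $Z=S$, shows that *every initial condition decays exponentially with probability one*. This holds even when the deterministic bifurcation is subcritical.

Suppose now that $a_R>-\gamma$ and $S(0)>0$. If a limit distribution gives weight $p_0$ to $S=0$, then $\langle L\ln S\rangle=2(a_R+\gamma)p_0$, because the part carried by $S>0$ contributes zero. Equation (9) forces $p_0=0$.

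Applied to a trajectory with $D=0$, this argument produces a stationary distribution $P_s$ carried by the SW. It is unique by Appendix B. We denote its averages by $\langle\cdot\rangle_s$. By Eq. (7), its mean intensity is

$$
s\equiv\langle S\rangle_s=\frac2\nu\left(a_R+\langle Q\rangle_s\right).\tag{10}
$$

To bound $s$ from below, write $W=Se^{i\chi}$ on the SW, so that

$$
\partial_t\chi=2a_i+n_iS+2\,\mathrm{Im}(\beta e^{-i\chi}).\tag{11}
$$

Let $L_\chi$ be the generator of Eq. (11) at $S=0$. It satisfies Hörmander's condition on the circle, since the drift equals $2a_i$ wherever the noise vanishes. The Fredholm alternative gives a smooth solution $f(\chi)$ of $L_\chi f=2(\gamma-Q)$, independent of $a_R$. Then

$$
L(\ln S+f)=2(a_R+\gamma)-(\nu-n_if')S,
$$

and averaging yields

$$
s\ge\frac{2(a_R+\gamma)}{\nu+|n_i|\max|f'|}.\tag{12}
$$

### B. Bifurcation to traveling waves

Let $a_R>-\gamma$ and $D(0)\ne0$. According to Eq. (7), a small imbalance $D$ added to the SW state grows at the rate $2\Lambda$, where

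$$
\Lambda=a_R-Cs=\frac{Ga_R-2C\langle Q\rangle_s}{\nu}.\tag{13}
$$

We show that this exponent controls finite imbalances as well.

Consider $\Lambda>0$. A limit distribution gives no weight to $S=0$. It is therefore a mixture of $P_s$, with some weight $p_s$, and of a stationary distribution carried by $D\neq0$. Thus $\langle L\ln|D|\rangle=2\Lambda p_s$, and Eq. (9) forces $p_s=0$.

By Appendix B, each of the regions $D>0$ and $D<0$ carries at most one stationary distribution. *There are therefore exactly two ergodic TW states $P_\pm$, and time averages converge with probability one to the state selected by the sign of $D(0)$.* The two states are mirror images, and $\langle L\ln|D|\rangle=0$ gives $\langle S\rangle_\pm=a_R/C$.

Consider next $\Lambda<0$. We apply Appendix A to $Z=|d|(1+S)$, which equals $|D|(1+1/S)$ for $S>0$. Its logarithm has bounded noise coefficients, and its drift is

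$$
L\ln Z=2(a_R-CS)-\frac{L\ln S}{1+S}+\frac{4S(\kappa_0+\kappa u^2+\kappa'v^2)}{(1+S)^2}.\tag{14}
$$

This function is continuous up to $S=0$ and bounded above. Its average is $2\Lambda$ in $P_s$, and $-2\gamma$ in any stationary distribution on $S=0$. It is therefore negative in every stationary distribution on $Z=0$.

It remains to check that small values of $Z$ can be reached. By the support theorem [16], it suffices to find a real control $\beta(t)$ that reaches them with $\xi_0=0$. A short pulse of area $A$ multiplies $S\pm U$ by $e^{\pm2A}$ and leaves $V$ and $D$ unchanged, up to errors that vanish with its duration. Since $S+U>0$ when $D\neq0$, the pulse can make $S$ arbitrarily large.

We then set $\beta=0$ for a unit time, during which $\partial_tS\ge2a_RS-\nu S^2$. As $A\to\infty$, the final value of $S$ stays away from zero while $\int S\,dt$ diverges. By Eq. (3), the final value of $Z$ tends to zero. On the boundary $S=0$, the pulse alone makes $d$ small.

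Hence $Z\to0$, and $P_s$ is the only possible limit distribution. Equation (7) now shows that *for $\Lambda<0$ the trajectory becomes a SW with probability one*, at the rate

$$
\lim_{t\to\infty}\frac1t\ln\frac{|D|}{S}=2\Lambda.\tag{15}
$$

Combining Eqs. (12) and (13), we find

$$
\text{SW if }\ -\gamma<a_R<\frac{2C\gamma}{G+|n_i|\max|f'|},\qquad\text{TW if }\ a_R>\frac{2C}{G}\max_{d=0}Q.\tag{16}
$$

Since $\gamma>0$, *the SW always attract globally on an interval that begins at the primary onset and contains $a_R=0$ in its interior*. The regions of decay and of TW never touch, so noise of any intensity removes the TB point.

The average in Eq. (13) is known exactly in two cases.

- If $n_i=0$, Eq. (11) does not involve $S$, and $\langle Q\rangle_s=\gamma$.
- If the phase of the modulation is completely random, so that $b=0$ and $\kappa'=\kappa$, then $Q=2\kappa$ identically on $d=0$. Thus $\langle Q\rangle_s=\gamma=2\kappa$ for every $n_i$.

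In both cases there is a single transition to TW, located at

$$
a_T=\frac{2c_R}{g_R}\,\gamma .\tag{17}
$$

Noise thus does not make the secondary bifurcation imperfect. It was argued in Ref. [3] that the noise acts additively there, because the underlying SW has a finite amplitude. This is true of the individual wave amplitudes, but Eq. (3) shows that it is not true of their imbalance. The time average of $|D|$ vanishes for $\Lambda<0$ and is positive for $\Lambda>0$. The relaxation time in Eq. (15) diverges at the transition, which may explain its gradual appearance in runs of finite length.

We do not classify the marginal cases $a_R=-\gamma$ and $\Lambda=0$. Nor do we claim that $\Lambda$ changes sign only once for arbitrary $n_i$.

## IV. WEAK NOISE IN THE MODULATION AMPLITUDE

We now specialize to the forcing of Ref. [3], $\kappa'=\kappa_0=0$, with $n_i>0$ as in that work, and with $b\le a_i$. All other parameters are fixed as $\kappa\to0$. An estimate of $a_T$ will mean that $\Lambda<0$ from the primary onset up to the stated error interval, and $\Lambda>0$ for all $a_R$ beyond it. By Eq. (16), we need only consider $a_R>0$.

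On the SW we have $S=|W|$. The noise contributes $\kappa X^2$ to the generator, where $XS=2U$, $XU=2S$ and $XV=0$. The terms of Eq. (4) proportional to $a_i$, $n_i$ and $b$ conserve

$$
H=a_iS-bV+\tfrac14n_iS^2 .
$$

For any function $F$, therefore,

$$
LF(H)=F'(H)(2a_R-\nu S)\left(H+\tfrac14n_iS^2\right)+\kappa X^2F(H),\tag{18}
$$

and direct calculation gives

$$
X^2H=2S(2a_i+n_iS)+2n_iU^2\le4a_iS+4n_iS^2 .
$$

Choose $F=\ln(H+H_0)$, with $H_0=n_iS_0^2/4$ and $S_0=2a_R/\nu$. The first term of Eq. (18) becomes

$$
2a_R-\nu S-\frac{\nu n_i(S-S_0)^2(S+S_0)}{4(H+H_0)}\le2a_R-\nu S .
$$

The second is at most $\kappa X^2H/(H+H_0)$. Moreover, $H+H_0$ is at least as large as both $n_iS^2/4$ and $(a_i-b+n_ia_R/\nu)S$. Averaging and using Eq. (10), we obtain for any $\kappa$

$$
\langle Q\rangle_s\le\kappa\left[8+\frac{2a_i}{a_i-b+n_ia_R/\nu}\right].\tag{19}
$$

It follows that $\Lambda>0$ for all $a_R>K\kappa$ if $b<a_i$, and for all $a_R>K\kappa^{1/2}$ if $b=a_i$. It remains to calculate $\Lambda$ within these ranges.

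### A. Below the codimension-two point

Let $b<a_i$ and $0<a_R\le K\kappa$. Equations (10) and (19) give $s=O(\kappa)$. Averaging Eq. (18) with $F=H$ gives

$$
\nu(a_i-b)\langle S^2\rangle_s\le K\kappa\left(s+\langle S^2\rangle_s\right),
$$

and hence $\langle S^2\rangle_s=O(\kappa^2)$.

With $\omega=a_i-b\sin\chi>0$, the generator on the SW is

$$
L=2\omega\partial_\chi+2b\cos\chi\,S\partial_S+(2a_R-\nu S)S\partial_S+n_iS\partial_\chi+\kappa X^2.\tag{20}
$$

The first two terms together annihilate $S\omega$, while

$$
X^2\ln(S\omega)=\frac{4a_i}{\omega}-\frac{4a_i^2\cos^2\chi}{\omega^2}.
$$

Let $\Omega^2=a_i^2-b^2$. The uniform averages over $\chi$ of $\omega^{-1}$, $\omega^{-2}$ and $\omega^{-3}\cos^2\chi$ are $1/\Omega$, $a_i/\Omega^3$ and $1/(2\Omega^3)$. Consequently the equation

$$
2\omega f_1'=2a_i^2/\Omega^2-X^2\ln(S\omega)
$$

has a smooth periodic solution $f_1(\chi)$, independent of $\kappa$. Substitution in Eq. (20) gives

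$$
L\left[\ln(S\omega)+\frac{n_iS}{4\omega}+\kappa f_1\right]=2a_R-\nu S+\frac{2\kappa a_i^2}{\Omega^2}+O(S^2+\kappa^2).
$$

The second term in brackets cancels the contribution $n_iS\omega'/\omega$ of the first. Averaging, we find $\langle Q\rangle_s=\kappa a_i^2/\Omega^2+O(\kappa^2)$, and therefore

$$
a_T=\frac{2c_R}{g_R}\,\frac{\kappa a_i^2}{a_i^2-b^2}+O(\kappa^2).\tag{21}
$$

Equation (17) thus remains valid to leading order along the whole line on which the deterministic system bifurcates to TW. For the parameters of Ref. [3], $c_R=g_R$, and the SW extend twice as far above $a_R=0$ as below it.

### B. At the codimension-two point

At $b=a_i$ the frequency shift changes the order of magnitude of $a_T$. We use averaging over Hamiltonian orbits, a method familiar from oscillators with parametric noise [17], and justify it directly for the stationary state.

Let $\epsilon=\kappa^{1/2}$, let $a_R=\epsilon\alpha$ with $\alpha$ bounded, and define $x,y$ by $W=i(\epsilon^{1/2}x-i\epsilon y)^2$. We lift $P_s$ symmetrically to the $(x,y)$ plane. Then

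$$
\sigma\equiv S/\epsilon=x^2+\epsilon y^2,\qquad h\equiv H/\epsilon^2=2a_iy^2+\tfrac14n_i\sigma^2,
$$

and, with $\tilde X=x\partial_y+\epsilon y\partial_x$,

$$
\frac L\epsilon=\frac{h_y\partial_x-h_x\partial_y}{2\epsilon^{1/2}}+\left(\alpha-\frac{\nu\sigma}2\right)(x\partial_x+y\partial_y)+\tilde X^2.\tag{22}
$$

We first show that no probability escapes to infinity. Averaging Eq. (18) with $F=H$ gives $\langle\sigma^3\rangle_s\le K\langle h+\sigma+\sigma^2\rangle_s$. Averaging

$$
LU=2H-\tfrac12n_iS^2-n_iSV+(2a_R+4\kappa-\nu S)U
$$

gives $\langle h\rangle_s\le K\langle\sigma+\sigma^2\rangle_s$. By Hölder's inequality, $\langle\sigma^3\rangle_s$ and $\langle h\rangle_s$ are bounded as $\epsilon\to0$.

Take any sequence $\epsilon\to0$ along which $\alpha$ and $P_s$ converge. We use polar coordinates $(r,\psi)$ in the $(x,y)$ plane, and include the circle $r=0$. By Eq. (22), the limit of $P_s$ is invariant under the Hamiltonian flow of $h=2a_iy^2+n_ix^4/4$.

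We next show that no probability accumulates at $r=0$. There the flow is $\dot\psi=-2a_i\sin^2\psi$, so any such probability would lie at $\psi=0$ or $\pi$. Appendix C shows that

$$
|\langle\tilde X\phi\rangle_s|\le K\max|\phi|\tag{23}
$$

for every smooth periodic $\phi(\psi)$, uniformly in $\epsilon$. In the limit, $\tilde X\phi=\cos^2\psi\,\phi'$. Take $\phi=k^{-1}\phi_0(k\psi)$, with $\phi_0$ compactly supported and $\phi_0'(0)=1$. Letting $k\to\infty$ shows that $\psi=0$ has probability zero. The same argument applies to $\psi=\pi$.

The limit therefore has the form $\rho_0(h)\,dx\,dy$, where $\rho_0$ is so far only a measure. Let $A_0(h)$ and $A_2(h)$ be the integrals of $1$ and $x^2$ over the interior of the orbit $h$. Apply Eq. (22) to $F(h)$, with $F'$ compactly supported in $(0,\infty)$. The Hamiltonian term vanishes identically. In the limit, the divergence theorem gives

$$
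\int\rho_0(h)\left[2(\alpha A_0-\nu A_2)F'+4a_i(A_2F')'\right]dh=0 .
$$

Since $F'$ is arbitrary,

$$
2a_i\rho_0'=(\alpha A_0/A_2-\nu)\rho_0.\tag{24}
$$

Write $h=n_iq^2/4$, so that $q$ is the maximum of $x^2$ on the orbit. Then $A_0\propto q^{3/2}$ and $A_2=\ell qA_0$, where

$$
\ell=\frac{\int_0^1z^2\sqrt{1-z^4}\,dz}{\int_0^1\sqrt{1-z^4}\,dz}=\frac{12\,\Gamma(3/4)^2}{5\,\Gamma(1/4)^2}.
$$

The average of $x^2$ along the orbit is $A_2'/A_0'=5\ell q/3$. By Eq. (24), the density of $q$ is proportional to

$$
q^{1/2}\exp\left[\frac{n_i}{4a_i}\left(\frac{\alpha q}{\ell}-\frac{\nu q^2}2\right)\right].
$$

Define $q_0=(4a_i/\nu n_i)^{1/2}$, $w=\alpha/(\ell\nu q_0)$, and

$$
m(w)=\frac{\int_0^\infty z^{3/2}e^{wz-z^2/2}\,dz}{\int_0^\infty z^{1/2}e^{wz-z^2/2}\,dz}.
$$

The bound on $\langle\sigma^3\rangle_s$ allows us to pass to the limit in $s/\epsilon$. Since the sequence was arbitrary,

$$
\frac{\Lambda}{\kappa^{1/2}}\longrightarrow\ell q_0\left[\nu w-\frac{5C}{3}m(w)\right],\tag{25}
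$$

uniformly for bounded $\alpha\ge0$.

The derivative $m'$ is the variance of $z$ under the weight $z^{1/2}e^{wz-z^2/2}$. Integration by parts gives $\langle z^2\rangle=wm+\frac32$ and $m=w+\frac12\langle1/z\rangle$. Hence

$$
m'=\tfrac32-\tfrac12\langle z\rangle\langle1/z\rangle\le1 .
$$

The bracket in Eq. (25) is negative at $w=0$, and its slope is at least $\nu-5C/3>0$. It therefore has a single zero $w_*>0$, and

$$
a_T=2\ell w_*\left(\frac{\nu a_i\kappa}{n_i}\right)^{1/2}+o(\kappa^{1/2}),\qquad 5C\,m(w_*)=3\nu w_* .\tag{26}
$$

The TB point opens into an asymmetric interval of SW. The lower end is at a distance of order $\kappa^{1/3}$ from $a_R=0$, and the upper end at a distance of order $\kappa^{1/2}$. For $n_i=0$, by contrast, both distances are of order $\kappa^{1/3}$.

## V. MODULATION WITH ARBITRARY STATISTICS

Realistic forcing combines periodic components with noise of finite correlation time, and need not admit a Fokker-Planck description. We show here that Eq. (17) does not depend on such a description when $n_i=0$.

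Let $\beta(t)$ be any measurable, stationary, ergodic complex process with $\langle|\beta|\rangle<\infty$. Of $\xi_0$ we require only that its time integral be continuous and $o(t)$, which includes white noise. We assume $D(0)\neq0$, and all statements hold with probability one.

Define $I(t)=\int_0^tS\,dt'$ and $J(t)=\int_0^t|D|\,dt'$. Equation (3) gives

$$
|D(t)|=\exp[2a_Rt-2CI(t)+o(t)].\tag{27}
$$

By Eq. (2), $\partial_tS^{-1}\ge2C-2(a_R+\xi_0+|\beta|)S^{-1}$. Integration over $[t-1,t]$ shows that $\ln S(t)\le o(t)$.

### A. Bounds on the intensity

The point $(S,W)/|D|$ lies on the unit hyperboloid, which is a model of the hyperbolic plane. Its distance $r$ from the apex satisfies $\cosh r=S/|D|$. Equation (5) acts on this plane by isometries, and displaces the apex by $2\ln\|M(t)\|$.

For $n_i=0$, the only other contribution to the velocity of the point is $-G(|W|^2,SW)/|D|$. Its hyperbolic length is

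$$
\frac G{|D|}\left(S^2|W|^2-|W|^4\right)^{1/2}=G|W|\le GS .
$$

In the frame that moves with the isometries, the point therefore travels a distance of at most $GI(t)$. The triangle inequality gives

$$
r(t)\ge2\ln\|M(t)\|-GI(t)-r(0).
$$

Since $S\ge|D|e^r/2$, Eq. (27) implies

$$
S(t)\ge\exp[2(a_R+\gamma)t-\nu I(t)-o(t)].\tag{28}
$$

For an upper bound, note that when $n_i=0$ the cubic terms of Eq. (1) act on $(\eta,\zeta)$ as the scalar $-(\nu S+ig_iD)/2$ plus the matrix $\frac12GD\,\mathrm{diag}(1,-1)$. After removing all scalar factors, we are left with Eq. (5) perturbed by a matrix of norm $G|D|/2$.

Fix $\delta>0$. Choose $T$ such that $\langle\ln\|M(T)\|\rangle\le(\gamma+\delta/2)T$ and the time shift by $T$ is ergodic. The second condition excludes at most countably many values [18]. Divide time into blocks of length $T$. Let $M_j$ be the propagator of Eq. (5) over block $j$, and $B_j$ the integral of $|\beta|$ over it.

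Within the block, the unperturbed propagators and their inverses have norm at most $e^{B_j}$. By variation of constants, the logarithm of the norm of the perturbed solution increases by at most

$$
\ln\|M_j\|+\tfrac12Ge^{2B_j}\!\int|D|\,dt .
$$

Directly from the equation, it also increases by at most $B_j+\frac12G\int|D|\,dt$.

Choose $R$ such that $\langle B_j1_{B_j>R}\rangle\le\delta T/2$. Use the first bound when $B_j\le R$, and the second otherwise. Incomplete blocks are covered by the second bound, because $B_j=o(j)$. Birkhoff's theorem and $\ln S\le o(t)$ then give

$$
\ln S(\tau)\le2(a_R+\gamma+\delta)(\tau-t_0)-\nu[I(\tau)-I(t_0)]+K_\delta[J(\tau)-J(t_0)]+o(t),\tag{29}
$$

uniformly for $0\le t_0\le\tau\le t$.

### B. Stability diagram

We claim that the mean intensity is exactly

$$
\lim_{t\to\infty}\frac{I(t)}t=\bar S\equiv\max\left\{0,\ \frac{2(a_R+\gamma)}{\nu},\ \frac{a_R}{C}\right\}.\tag{30}
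$$

Since $S=\partial_tI$, multiplying Eq. (28) by $e^{\nu I}$ and integrating gives $\liminf I/t\ge2(a_R+\gamma)/\nu$. In the same way, $S\ge|D|$ and Eq. (27) give $\liminf I/t\ge a_R/C$.

For the opposite inequality, let $t_0$ be the last time in $[0,t]$ at which $I(t_0)\le(\bar S+\delta)t_0$. Between $t_0$ and $t$, Eq. (27) gives $|D(\tau)|\le e^{-2C\delta\tau+o(\tau)}$. Thus $J(t)-J(t_0)$ is bounded independently of $t$. Exponentiating Eq. (29), multiplying by $e^{\nu[I(\tau)-I(t_0)]}$ and integrating over $\tau$, we obtain

$$
\nu[I(t)-I(t_0)]\le(\nu\bar S+2\delta)(t-t_0)+o(t).
$$

Since $\delta$ is arbitrary, Eq. (30) follows. Its three branches are the three regions of the diagram.

For $a_R<-\gamma$, Eq. (27) shows that $J$ is bounded. Equation (29) with $t_0=0$ then shows that $S$ *decays exponentially*.

For $-\gamma<a_R<2C\gamma/G$, the second entry of Eq. (30) is the largest, and Eq. (28) gives $\ln S=o(t)$. The system *becomes a standing wave*, with

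$$
\lim_{t\to\infty}\frac1t\ln\frac{|D|}S=\frac{2(Ga_R-2C\gamma)}{\nu}<0.\tag{31}
$$

For $a_R>2C\gamma/G$, the third entry is the largest, and Eq. (27) gives $\ln S\ge\ln|D|=o(t)$. Equation (29), with $t_0=0$ and $\delta$ small, shows that *traveling waves persist*:

$$
\liminf_{t\to\infty}\frac1t\int_0^t|D|\,dt'\ge\frac1{K_\delta}\left(\frac{Ga_R-2C\gamma}{C}-2\delta\right)>0.\tag{32}
$$

The statistics of the modulation thus enter both boundaries only through $\gamma$. Whenever $\gamma>0$, the ratio of the secondary to the primary threshold is $-2c_R/g_R$.

For constant $\beta=b>a_i$, we have $\gamma=(b^2-a_i^2)^{1/2}$ and recover the boundaries of Ref. [1] at $n_i=0$. Since $\xi_0$ has dropped out, noise in the control parameter alone neither shifts nor smears these boundaries.

## APPENDIX

### A. Convergence to an invariant set

The following is a version of the extinction criteria of Refs. [11,12]. We include a proof adapted to the process of Section III.

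Let $Z\ge0$ be continuous, with $\{Z=0\}$ and $\{Z>0\}$ invariant. Suppose that $\ln Z$ has bounded noise coefficients, and a drift $\lambda$ that is bounded above and extends continuously to $Z=0$. Assume that

1. $\langle\lambda\rangle<0$ in every stationary distribution on $Z=0$;
2. every set $\{Z<z\}$ with $z>0$ is reached with positive probability from every point.

Then $Z\to0$ exponentially with probability one.

To see this, let $\lambda_k=\max(\lambda,-k)-k\min(Z,1)$. In any stationary distribution, $\langle\lambda_k\rangle$ decreases with $k$ and is eventually negative. The set of stationary distributions is compact by the moment bounds. Hence there are $k$ and $\delta>0$ such that $\langle\lambda_k\rangle\le-3\delta$ in all of them.

There is then a time $T$ such that the expectation of $\int_0^T\lambda_k\,dt$ is at most $-2\delta T$ for every initial state. Otherwise a sequence of time averaged laws, tight by the uniform moment bounds, would have a stationary limit with $\langle\lambda_k\rangle\ge-2\delta$.

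Summing over blocks of length $T$, we find that $\int_0^t\lambda_k\,dt'$ plus the noise term of $\ln Z$ is bounded by $K-2\delta t$ plus martingales of variance $O(t)$. Doob's inequality on dyadic time intervals gives a constant $R$, independent of the initial state, such that with probability at least $1/2$ this sum stays below $R-\delta t$ for all $t$. Since $\lambda\le\lambda_k+kZ$, on this event

$$
Z(t)\,e^{-k\int_0^tZ\,dt'}\le Z(0)\,e^{R-\delta t}.
$$

If $Z(0)<z\equiv\delta e^{-R}/2k$, integration gives $e^{k\int_0^tZ\,dt'}\le2$. Thus $Z(t)\le2Z(0)e^{R-\delta t}$.

The probability of reaching $\{Z<z\}$ is positive and lower semicontinuous in the initial state. It is bounded below on compact sets, and hence everywhere by the moment bound at $t=1$. The probability of exponential decay is therefore bounded below uniformly in the initial state. By Lévy's zero-one law, it equals one.

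### B. Uniqueness of the stationary states

We use the following criterion [19]. Suppose that a nonexploding diffusion satisfies Hörmander's bracket condition everywhere, and that some point can be approached from every initial state by replacing the noise with a control. Then there is at most one stationary distribution, and it has a smooth density.

In the coordinates $(U,V,D)$, the noise $\xi$ acts along $X=2S\partial_U$. The drifts of $V$ and $D$ are

$$
F_V=(2a_R-\nu S)V+(2a_i+n_iS)U,\qquad F_D=2(a_R-CS)D .
$$

The repeated brackets of $X$ with the drift have $(V,D)$ components $X^k(F_V,F_D)$, $k\ge1$.

If these failed to span at a point with $D\ne0$, analyticity would make a nontrivial combination of $F_V$ and $S$ independent of $U$. This is impossible, because $F_V$ has the nonzero odd part $(2a_i+n_iS)U$, while $S$ is even in $U$ and not constant.

On the SW plane it suffices that $F_V$ not be constant in $U$. This follows in the same way for $V\neq0$, and by inspection on each half line of $V=0$.

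For the TW we need only the case $a_R>0$, since $\Lambda>0$ implies it. With $\beta=\xi_0=0$, the intensity stays between positive bounds, and $|W|/|D|$ decays at the rate $GS$. Every trajectory with $\pm D>0$ therefore approaches the point $W=0$, $D=\pm a_R/C$.

For the SW we steer to $(U,V)=(0,V_*)$, with $V_*=a_i/4\nu$. If $V=0$ initially, a pulse makes $|U|$ small enough that $F_V\neq0$, and $V$ then leaves zero. Once $V\ne0$, a pulse can give $U$ any value, and the control can hold it there.

Take $|U|$ large. By choosing the sign of $U$, the second term of $F_V$ can be given either sign, with magnitude at least $a_i|U|$. The first term drives $V$ toward zero, and is smaller in magnitude than $a_i|U|/2$ for $0\le V\le V_*$. Thus $V$ can be brought to $V_*$ from either side. A last pulse brings $U$ to zero.

### C. Derivation of Eq. (23)

We use a variant of the Fisher information identity of Bedrossian, Blumenthal and Punshon-Smith [20]. Let $\rho$ be the smooth density of $P_s$ in the punctured $(x,y)$ plane, and let $\mathbf F$ be the drift in Eq. (22). Then $\nabla\cdot\mathbf F=2(\alpha-\nu\sigma)$. Since $\tilde X$ is divergence free, the stationary equation is $\tilde X^2\rho=\nabla\cdot(\mathbf F\rho)$. For any smooth function $\Theta$, it implies

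$$
\tilde X^2\Theta(\rho)-\nabla\cdot[\mathbf F\,\Theta(\rho)]=\Theta''(\rho)(\tilde X\rho)^2+(\rho\Theta'-\Theta)\,\nabla\cdot\mathbf F .
$$

Choose $\Theta''=(\rho+1/k)^{-1}-(\rho+k)^{-1}$, with $k>1$ and $\Theta(0)=\Theta'(0)=0$. Then $0\le\Theta\le2\rho\ln k$ and $0\le\rho\Theta'-\Theta\le\rho$.

Integrate against $\theta(R^{-1}\ln S)$, where $0\le\theta\le1$ is a smooth cutoff equal to one near zero. The left side vanishes as $R\to\infty$, because $|L\theta|\le K(1+S)/R$. Letting $k\to\infty$, we obtain

$$
\int\frac{(\tilde X\rho)^2}{\rho}\,dx\,dy\le2\langle|\alpha-\nu\sigma|\rangle_s\le K .
$$

With the same cutoff, integration by parts gives $\langle\tilde X\phi\rangle_s=-\int\phi\,\tilde X\rho\,dx\,dy$. Equation (23) follows from the Cauchy-Schwarz inequality.

## REFERENCES

[1] H. Riecke, J. D. Crawford and E. Knobloch, Phys. Rev. Lett. **61**, 1942 (1988).

[2] I. Rehberg, S. Rasenat, J. Fineberg, M. de la Torre Juárez and V. Steinberg, Phys. Rev. Lett. **61**, 2449 (1988).

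[3] F. Drolet and J. Viñals, Phys. Rev. E **56**, 2649 (1997); arXiv:patt-sol/9704005.

[4] J.-P. Bouchaud, A. Comtet, A. Georges and P. Le Doussal, Ann. Phys. (N.Y.) **201**, 285 (1990).

[5] K. Ramola and C. Texier, J. Stat. Phys. **157**, 497 (2014); arXiv:1402.6943.

[6] A. Comtet, J. M. Luck, C. Texier and Y. Tourigny, J. Stat. Phys. **150**, 13 (2013); arXiv:1208.6430.

[7] P. H. Baxendale, Probab. Theory Relat. Fields **99**, 581 (1994).

[8] K. Mallick and P. Marcq, Eur. Phys. J. B **36**, 119 (2003); arXiv:cond-mat/0312360.

[9] E. Ott and J. C. Sommerer, Phys. Lett. A **188**, 39 (1994).

[10] M. Benaïm, *Stochastic persistence*, arXiv:1806.08450.

[11] A. Hening and D. H. Nguyen, Ann. Appl. Probab. **28**, 1893 (2018).

[12] J. Földes and D. Stacy, *Stochastic extinction, an average Lyapunov function approach*, arXiv:2407.19606.

[13] M. Coti Zelati and M. Hairer, Commun. Math. Phys. **383**, 2243 (2021).

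[14] A. Faure-Beaulieu and N. Noiray, Phys. Rev. Fluids **5**, 023201 (2020); arXiv:1911.02830.

[15] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963); P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, Boston, 1985).

[16] D. W. Stroock and S. R. S. Varadhan, in *Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability*, Vol. III (1972), p. 333.

[17] K. Mallick and P. Marcq, Phys. Rev. E **66**, 041113 (2002); arXiv:cond-mat/0210105.

[18] C. Pugh and M. Shub, Compositio Math. **23**, 115 (1971).

[19] M. Benaïm and T. Hurth, *Markov Chains on Metric Spaces* (Springer, Cham, 2022); L. Hörmander, Acta Math. **119**, 147 (1967).

[20] J. Bedrossian, A. Blumenthal and S. Punshon-Smith, Invent. Math. **227**, 429 (2022); arXiv:2007.15827.
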